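\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem*{PropA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\dr}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LIM}{\operatorname*{LIM}_{T\to\infty}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{Invariant Measures without Attractors or Continuity:\\
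Sharp Abstract Results and an Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{S(t)\}_{t\ge0}$ be a semigroup on a complete separable metric space $X$. Chekroun and Glatt-Holtz proved that if the semigroup is continuous and has a global attractor, then each generalized Banach limit and each initial distribution $\m_0$ determine an invariant probability measure $\m$ through
\[
\int_X\varphi\dr\m=\LIM\frac1T\int_0^T\!\!\int_X\varphi(S(t)x)\dr\m_0(x)\dr t,\qquad\varphi\in C_b(X).
\]
We replace the attractor by a condition on single orbits which is necessary and sufficient. We replace continuity by the requirement that each point be a point of continuity of $S(t)$ for a set of times, depending on the point, of upper density one. No smaller density suffices.

The main step is a sharp inequality for arbitrary measurable semigroups, deterministic or Markovian. It bounds the total variation distance from $\m$ to the invariant measures by the $\m$-average of the lower density of the times of discontinuity. We also show that the generalized limit can be replaced by an ordinary limit which exists along almost every orbit.

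As an application we treat the two-dimensional Navier--Stokes equations with a nonzero force and any nonincreasing integrable memory kernel. The formula above holds exactly when the kernel has a finite second moment, whereas a global attractor requires exponential decay.
\end{abstract}

\section{Introduction}

The statistical equilibria of a dynamical system are its invariant probability measures, but what one observes or computes are averages over long intervals of time. Such averages need not converge. A way around this difficulty was developed for the Navier--Stokes equations by Foias, Temam and their collaborators \cite{FMRT01}: one applies a generalized Banach limit to the time averages and shows that the result is the average against an invariant measure. Our aim is to find out what a system must satisfy for this procedure to succeed.

The original construction used a compact absorbing set. It was extended to non-compact semigroups in \cite{Wan09,LRR11}, and it reached its standard form in the work of Chekroun and Glatt-Holtz \cite{CGH12}. Their main result \cite[Theorem 2.2]{CGH12} concerns a continuous semigroup $\{S(t)\}_{t\ge0}$ with a global attractor $\A$ on a complete separable metric space $(X,d)$. It provides, for every generalized limit and every Borel probability measure $\m_0$, an invariant probability measure $\m$ carried by $\A$ such that
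\begin{equation}\label{eq:main}
\int_X\varphi\dr\m=\LIM\frac1T\int_0^T\!\!\int_X\varphi(S(t)x)\dr\m_0(x)\dr t
\end{equation}
for all bounded continuous $\varphi$. A non-autonomous version was later given in \cite{LR14}. For single orbits, Rosa and Temam \cite{RT20} allowed normal topological spaces and required only a compact set attracting points. A related construction for recurrent points appears in \cite{GL22}. The Krylov--Bogolyubov procedure, for its part, needs only tightness of the time averages; see e.g.\ \cite{MT09}.

These approaches obtain invariance by using $\varphi\circ S(t)$ as a test function, and so they rely on continuity. For discontinuous systems one may pass to a quotient space on which the dynamics becomes continuous, as in \cite{AC14}. One may also show that the limit measure does not charge the set of discontinuities, as in the recent work \cite{Att26} on non-Feller semigroups. A third possibility is to look for an auxiliary, almost invariant measure, as in \cite{BCR19}.

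Here we relax both hypotheses of \cite{CGH12} at once, and in a sharp way. In the deterministic case the results may be described as follows. Let $(t,x)\mapsto S(t)x$ be merely Borel, and put
\[
\theta(x)=\limsup_{T\to\infty}\frac1T\,\big|\{t\in[0,T]: S(t)\text{ is continuous at }x\}\big|.
\]
We prove that every probability measure $\m$ satisfying \eqref{eq:main} obeys
\begin{equation}\label{eq:introineq}
\inf\big\{\|\m-\n\|_{\TV}:\ \n\text{ is an invariant probability measure}\big\}\le\int_X(1-\theta)\dr\m,
\end{equation}
as soon as the right hand side is less than one. The existence of an invariant measure is part of the conclusion, and equality can occur at every value in $(0,1)$. When $\theta\equiv1$, it follows that \eqref{eq:main} defines an invariant probability measure for all generalized limits and all $\m_0$ \emph{if and only if}
\begin{equation}\label{eq:introcomp}
\inf_{K\text{ compact}}\ \limsup_{T\to\infty}\frac1T\int_0^T\min\{1,d(S(t)x,K)\}\dr t=0\quad\text{for every }x\in X.
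\end{equation}
No uniformity in $x$ is required, orbits may be unbounded, and $S(t)$ may be discontinuous for every $t>0$. We show moreover that $\m$ is the ensemble average of \emph{ordinary} limits of time averages along single orbits. All of this is proved for Markov semigroups, and with continuity weakened to a pointwise closed graph condition.

For continuous semigroups the criterion \eqref{eq:introcomp} comes from tightness arguments of a classical kind. The main novelty is \eqref{eq:introineq}. The difficulty there is that the time scales on which the upper density is attained depend on $x$, so that Fatou's lemma gives no lower bound on the measure of the set where a given $S(t)$ is continuous. We instead build a stationary process out of the time correlations and apply the pointwise ergodic theorem to it. This process need not follow the dynamics, but it can be compared with the true orbit of each point on that point's own time scales.

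To illustrate the gain we return to the first example of \cite{CGH12}, the Jeffreys model of a viscoelastic fluid. It was treated there under an exponential decay condition on the memory kernel $\mu$. Without this condition there is no global attractor. We show that, for a nonzero force, \eqref{eq:main} nevertheless holds whenever $\int_0^\infty s^2\mu(s)\dr s<\infty$, and that otherwise there is no invariant probability measure at all.

Section~\ref{sec:results} fixes the notation and states the abstract results. They are proved in Section~\ref{sec:proofs}, where we also give the examples showing optimality. Section~\ref{sec:memory} is devoted to the Jeffreys model. An appendix covers continuous semigroups on arbitrary topological spaces.

\section{Notation, preliminaries and statement of the main results}\label{sec:results}

Throughout, $(X,d)$ is a complete separable metric space. We write $B_b(X)$, $C_b(X)$ and $C(X)$ for the bounded Borel, the bounded continuous and the continuous real functions on $X$. The set $Pr(X)$ of Borel probability measures carries the topology of weak convergence. We abbreviate $\m(\psi)=\int\psi\dr\m$ and normalize the total variation distance by
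\[
\|\m-\n\|_{\TV}=\sup_{E\text{ Borel}}\big(\m(E)-\n(E)\big)=\sup_{0\le\psi\le1}\big(\m(\psi)-\n(\psi)\big)\in[0,1].
\]
For a nonempty set $K\subset X$ we let $d_K(x)=\min\{1,d(x,K)\}$.

A \emph{Markov semigroup} is a Borel map $(t,x)\mapsto P_t(x)$ from $[0,\infty)\times X$ to $Pr(X)$ such that the operators $P_t\psi(x)=\int\psi(y)P_t(x,{\rm d}y)$ on $B_b(X)$ satisfy $P_0={\rm Id}$ and $P_{t+s}=P_tP_s$. No continuity is assumed. The action on measures is $\m P_t(\psi)=\m(P_t\psi)$, and $\m$ is \emph{invariant} if $\m P_t=\m$ for all $t\ge0$. A \emph{Borel semigroup} is a semigroup of maps $\{S(t)\}_{t\ge0}$ such that $(t,x)\mapsto S(t)x$ is Borel. We identify it with the Markov semigroup $P_t(x)=\delta_{S(t)x}$. As in \cite{CGH12}, a \emph{continuous semigroup} is one that is separately continuous in $t$ and $x$. Such a semigroup is Borel.

We set $Q_T=\frac1T\int_0^TP_t\dr t$ and $Q_0=P_0$. The semigroup property gives
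\begin{equation}\label{eq:folner}
\|Q_T(P_s\psi-\psi)\|_\infty\le\frac{2s}{T}\|\psi\|_\infty,\qquad\psi\in B_b(X).
\end{equation}
The means of a bounded function over $[0,T]$ and over $[0,\lfloor T\rfloor]$ differ by $O(1/T)$. Upper and lower limits of such means may therefore be taken along the integers, and Fatou's lemma applies to them.

A \emph{generalized (Banach) limit} is a positive linear functional ${\rm LIM}$ on the bounded real functions on $[0,\infty)$ which extends the limit at infinity. It lies between $\liminf$ and $\limsup$. For example, if $T_n\to\infty$, then the limit of $g(T_n)$ along a free ultrafilter on $\mathbb N$ is a generalized limit of $g$.

\begin{Def}
Fix a generalized limit. We call $\m\in Pr(X)$ the \emph{time average} of $\m_0\in Pr(X)$ if
\begin{equation}\label{eq:average}
\m(\varphi)=\LIM\m_0Q_T(\varphi)\quad\text{for all }\varphi\in C_b(X).
\end{equation}
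\end{Def}

For a Borel semigroup this is \eqref{eq:main}. A time average is unique if it exists, because $C_b(X)$ separates measures. The next two notions replace the attractor and continuity.

\begin{Def}
A point $x$ is \emph{mean compact} if $\inf_K\limsup_{T\to\infty}Q_Td_K(x)=0$, where $K$ ranges over the nonempty compact sets. A closed set $\A$ \emph{attracts $x$ in the mean} if $Q_Td_\A(x)\to0$ as $T\to\infty$.
\end{Def}

\begin{Def}
Let $G_t$ be the closure of $\{(x,P_t(x)):x\in X\}$ in $X\times Pr(X)$. The \emph{jump} of $P_t$ at $x$ and the \emph{mean jump} at $x$ are
\[
\Delta_t(x)=\sup\big\{\|\rho-P_t(x)\|_{\TV}:(x,\rho)\in G_t\big\},\qquad
\Delta(x)=\liminf_{T\to\infty}\frac1T\int_0^T\Delta_t(x)\dr t.
\]
\end{Def}

The set $\{(t,x):\Delta_t(x)>c\}$ is the projection of the Borel set of all $(t,x,(x_n),\rho)$ for which $x_n\to x$, $P_t(x_n)\to\rho$ and $\|\rho-P_t(x)\|_{\TV}>c$. It is thus analytic, hence universally measurable \cite[Theorem 21.10]{Kec95}. Integrals involving $\Delta_t$ and $\Delta$ are taken with respect to completed measures, and Fubini's theorem applies to them.

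Clearly $\Delta_t(x)=0$ if $P_t(\cdot)$ is continuous at $x$. For a Borel semigroup, say that $S(t)$ is \emph{closed at $x$} if $x_n\to x$ and $S(t)x_n\to y$ imply $y=S(t)x$. Since weak limits of Dirac measures are Dirac measures, $\Delta_t(x)$ is $0$ if $S(t)$ is closed at $x$, and $1$ otherwise. In this case
\begin{equation}\label{eq:density}
1-\Delta(x)\ \text{ is the upper density of }\ \{t\ge0:S(t)\text{ is closed at }x\}.
\end{equation}

We can now state the extension of \cite[Theorem 2.2]{CGH12}.

\begin{Thm}\label{thm:criterion}
For a Markov semigroup with $\Delta\equiv0$ the following are equivalent.
\begin{itemize}
\item[(a)] Every point of $X$ is mean compact.
\item[(b)] For every generalized limit, every Dirac measure has a time average.
\item[(c)] For every generalized limit, every $\m_0\in Pr(X)$ has a time average $\m$, and $\m$ is invariant.
\end{itemize}
In (c), $\supp\m$ lies in every closed set which attracts $\m_0$-almost every point in the mean.
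\end{Thm}

The invariance in (c) is a special case of the second result, which makes no assumption on the semigroup. By \eqref{eq:density} it contains \eqref{eq:introineq}.

\begin{Thm}\label{thm:jump}
Consider any Markov semigroup. Let $\m$ be the time average of some $\m_0\in Pr(X)$ for some generalized limit, and suppose that $\beta:=\int_X\Delta\dr\m<1$. Then there is an invariant measure $\n\in Pr(X)$ such that
\[
\|\m-\n\|_{\TV}\le\beta.
\]
In particular, $\m$ is invariant if $\Delta=0$ almost everywhere with respect to $\m$.
\end{Thm}

In the presence of an attractor only the points of the attractor matter.

\begin{Cor}\label{cor:attractor}
Let $\{S(t)\}_{t\ge0}$ be a Borel semigroup, and let $\A$ be a compact set which attracts every point in the mean. For $x\in\A$ let $\mathcal T_x=\{t:S(t)\text{ is closed at }x\}$.
\begin{itemize}
\item[(i)] If every $\mathcal T_x$ has upper density one, then for every generalized limit and every $\m_0\in Pr(X)$ there is a unique invariant $\m\in Pr(X)$ satisfying \eqref{eq:main} on $C_b(X)$, and $\supp\m\subset\A$.
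\item[(ii)] If every $\mathcal T_x$ has positive upper density, then an invariant probability measure exists.
\end{itemize}
\end{Cor}

The bound in Theorem~\ref{thm:jump} is optimal, and upper density one can be replaced neither by a smaller density nor by upper Banach density one. This remains so when all the other hypotheses of \cite{CGH12} are kept.

\begin{Prop}\label{prop:sharp}
Each of the following occurs for some Borel semigroup on a compact metric space which has continuous orbits and a global attractor on which it is jointly continuous.
\begin{itemize}
\item[(i)] For a prescribed $\beta\in(0,1)$, every point is a point of continuity of $S(t)$ for all $t$ in a set of density $1-\beta$, and some time average is at distance exactly $\beta$ from the set of invariant measures.
\item[(ii)] Every point is a point of continuity of $S(t)$ for all $t$ in arbitrarily long intervals, and some time average is not invariant.
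\end{itemize}
\end{Prop}

The third result expresses time averages through ordinary limits. It also characterizes property (c) when nothing is known about continuity.

\begin{Thm}\label{thm:ordinary}
Consider any Markov semigroup and any generalized limit, and suppose that $\m_0$-almost every point is mean compact. Then $\m_0$ has a time average $\m$. Moreover, there are times $T_n\uparrow\infty$, independent of $x$, such that the weak limit
\begin{equation}\label{eq:ordinary}
\m_x=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\delta_xQ_{T_n}\quad\text{exists for $\m_0$-a.e. }x,\qquad\text{and}\qquad\m=\int_X\m_x\dr\m_0(x).
\end{equation}
An arbitrary Markov semigroup has property (c) of Theorem~\ref{thm:criterion} if and only if, for every $x\in X$, the point $x$ is mean compact and all limit points of $\delta_xQ_T$ as $T\to\infty$ are invariant. In that case the measures $\m_x$ are invariant too.
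\end{Thm}

For Dirac measures, \cite[Theorem 2.1]{CGH12} and \cite{LRR11} also admit unbounded observables. The exact range of that statement is as follows.

\begin{Prop}\label{prop:unbounded}
Let $\{S(t)\}_{t\ge0}$ be a continuous semigroup, $\m_0\in Pr(X)$ and $\mathcal O=\bigcup_{t\ge0}S(t)\supp\m_0$. If $\mathcal O$ is precompact, then for every generalized limit there is an invariant $\m\in Pr(X)$ satisfying \eqref{eq:main} for all $\varphi\in C(X)$. Otherwise $\limsup_{T\to\infty}\m_0Q_T(\varphi)=\infty$ for some nonnegative $\varphi\in C(X)$, so that the right hand side of \eqref{eq:main} is undefined.
\end{Prop}

We close the section with some comments on the hypotheses.

\begin{Rmk}\mbox{}
\begin{itemize}
\item[(i)] A global attractor is compact and attracts every point in the mean. Thus \cite[Theorem 2.2]{CGH12} is a special case of Corollary~\ref{cor:attractor}(i), with $\mathcal T_x=[0,\infty)$.
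\item[(ii)] We have $\Delta\equiv0$ for Feller semigroups and for Borel semigroups of closed operators in the sense of \cite{PZ07}. The latter include the norm-to-weak continuous Borel semigroups on separable Banach spaces. We also have $\Delta\equiv0$ for any system with c\`adl\`ag paths, deterministic or random, whose law on Skorokhod space depends continuously on the initial point. Indeed, $P_t(\cdot)$ is then continuous at a given $x$ for all but countably many $t$ \cite[Chapter 3, Lemma 7.7 and Theorem 7.8]{EK86}.
\item[(iii)] Let $X=[0,1]$ and, for $t>0$, let $S(t)x$ be the fractional part of $x+t$. Then no $S(t)$ with $t>0$ has a closed graph, but $\Delta\equiv0$.
\item[(iv)] Mean compact points may have unbounded orbits. Consider the left translations on $L^2(\R^+,(1+s)^{-1/2}{\rm d}s)$, a continuous time version of the weighted shifts in \cite{BBMP20}. Here
\[
\frac1T\int_0^T\|S(t)x\|^2\dr t=\int_0^\infty|x(s)|^2\Big(\frac1T\int_0^{\min\{s,T\}}\frac{{\rm d}t}{\sqrt{1+s-t}}\Big)\dr s\longrightarrow0,
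\]
because the bracket tends to zero and is at most $2(1+s)^{-1/2}$. So every point is mean compact. On the other hand $\|S(t)\|=(1+t)^{1/4}$, and some orbits are unbounded by the uniform boundedness principle.
\end{itemize}
\end{Rmk}

\section{Proofs of the abstract results}\label{sec:proofs}

We begin with a lemma which settles the existence of time averages, leaving invariance aside. It is a form of Prokhorov's theorem. For Dirac measures, condition (ii) is known as boundedness in probability on average \cite{MT09}.

\begin{Lem}\label{lem:tight}
For any Markov semigroup and any $\m_0\in Pr(X)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\inf_{K\,\rm compact}\limsup_{T\to\infty}\m_0Q_T(d_K)=0$;
\item[(ii)] the family $\{\m_0Q_T\}_{T\ge1}$ is tight;
\item[(iii)] $\m_0$ has a time average for every generalized limit.
\end{itemize}
They hold if $\m_0$-almost every point is mean compact. When they hold, every time average of $\m_0$ is a mixture of limit points of $\m_0Q_T$ as $T\to\infty$, and it is carried by each closed set which attracts $\m_0$-almost every point in the mean.
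\end{Lem}

\begin{proof}
Let $(z_j)$ be dense in $X$, and put $\chi_n=d_{\{z_1,\dots,z_n\}}$ and $\ell_n=\limsup_T\m_0Q_T(\chi_n)$. Then $\chi_n\downarrow0$, uniformly on compact sets. Since $\chi_n\le d_K+\max_K\chi_n$, condition (i) is equivalent to $\ell_n\to0$. The same observation for $\delta_x$ shows that $\limsup_TQ_T\chi_n(x)\to0$ as $n\to\infty$ if $x$ is mean compact. If this holds $\m_0$-almost everywhere, then Fatou's lemma and dominated convergence give
\[
\ell_n\le\int_X\limsup_{T\to\infty}Q_T\chi_n\dr\m_0\longrightarrow0.
\]

Assume (i). For $1\le T\le T_0$ we have $\m_0Q_T\le T_0\,\m_0Q_{T_0}$. Together with $\ell_n\to0$ this yields $\sup_{T\ge1}\m_0Q_T(\chi_n)\to0$. Given $\epsilon>0$, choose $n_k$ for which this supremum is at most $\epsilon4^{-k}$. The set $K=\bigcap_{k\ge1}\{\chi_{n_k}\le2^{-k}\}$ is closed and totally bounded, hence compact. By Markov's inequality $\m_0Q_T(X\setminus K)\le\epsilon$ for all $T\ge1$. This is (ii).

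Assume (ii). The closure $\mathcal C$ of $\{\m_0Q_T\}_{T\ge1}$ in $Pr(X)$ is compact and metrizable. The Riesz theorem gives $\Theta\in Pr(\mathcal C)$ with
\[
\int_{\mathcal C}\Psi\dr\Theta=\LIM\Psi(\m_0Q_{\max\{T,1\}}),\qquad\Psi\in C(\mathcal C).
\]
The choice $\Psi(\rho)=\rho(\varphi)$ shows that $\m=\int\rho\dr\Theta(\rho)$ satisfies \eqref{eq:average}, which proves (iii). Taking for $\Psi$ the distance to the set of limit points of $\m_0Q_T$, we see that $\Theta$ is carried by that set. If a closed set $\A$ attracts almost every point in the mean, then $\m(d_\A)=0$ by dominated convergence, so $\m(\A)=1$.

Finally, suppose that (i) fails. There are then $\epsilon>0$ and $T_n\ge n$ with $\m_0Q_{T_n}(\chi_n)\ge\epsilon$. Hence $\m_0Q_{T_n}(\chi_k)\ge\epsilon$ whenever $n\ge k$. For a generalized limit taken along $(T_n)$, a time average would satisfy $\m(\chi_k)\ge\epsilon$ for all $k$. This is impossible, so (iii) fails.
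\end{proof}

\subsection*{Proof of Theorem~\ref{thm:jump}}

We argue in five steps. The first three show that upper time averages along the true dynamics, started from $\m$, lose at most $\beta$ in comparison with $\m$. The last two convert this into an invariant measure.

We embed $X$ homeomorphically as a $G_\delta$ subset of a compact metrizable space $\hat X$. Then $Pr(X)$ is identified, with its topology, with the Borel subset $\{\rho:\rho(X)=1\}$ of the compact metrizable space $Pr(\hat X)$; see \cite[Sections 4.C and 17.E]{Kec95}.

\medskip\noindent{\bf Step 1: A stationary process with marginal $\m$.}
For $0\le t_1<\dots<t_k$ and $\Phi\in C(\hat X^k)$ define a bounded Borel function on $X$ by
\[
\Phi_{t_1,\dots,t_k}(x)=\int\Phi(y_1,\dots,y_k)\,P_{t_1}(x,{\rm d}y_1)P_{t_2-t_1}(y_1,{\rm d}y_2)\cdots P_{t_k-t_{k-1}}(y_{k-1},{\rm d}y_k).
\]
By the Riesz theorem, $\Phi\mapsto\LIM\m_0Q_T(\Phi_{t_1,\dots,t_k})$ is a probability measure on $\hat X^k$. These measures are consistent by the semigroup property. They do not change under a common shift of the times, by \eqref{eq:folner} and the identity $\Phi_{t_1+s,\dots,t_k+s}=P_s\Phi_{t_1,\dots,t_k}$. Kolmogorov's extension theorem gives a stationary process $(Y_t)_{t\ge0}$, on a complete probability space, with these finite dimensional distributions. By \eqref{eq:average} each $Y_t$ has law $\m$, so we may assume that it takes values in $X$. We do not claim that $Y$ is measurable in $t$, and we shall use only countably many times at once.

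\medskip\noindent{\bf Step 2: Comparison with the dynamics.}
Fix $t>0$. We claim that for every Borel function $0\le\psi\le1$,
\begin{equation}\label{eq:conditional}
\E[\psi(Y_t)\mid Y_0]\le P_t\psi(Y_0)+\Delta_t(Y_0)\quad\text{almost surely}.
\end{equation}
Define a probability measure $\Pi$ on the compact space $\hat X\times Pr(\hat X)$ by
\[
\int\Psi\dr\Pi=\LIM\int_X\Psi(x,P_t(x))\dr(\m_0Q_T)(x),\qquad\Psi\in C(\hat X\times Pr(\hat X)).
\]
For $f,g\in C(\hat X)$, the choice $\Psi(x,\rho)=f(x)\rho(g)$ gives
\begin{equation}\label{eq:pair}
\E[f(Y_0)g(Y_t)]=\int f(x)\rho(g)\dr\Pi(x,\rho).
\end{equation}
Both sides are integrals of $f\otimes g$ against probability measures on $\hat X^2$. These measures therefore coincide, and \eqref{eq:pair} holds for all bounded Borel $f$ and $g$. With $g=1$ we find that the first marginal of $\Pi$ is $\m$. With $f=g=\one_X$ we find that $\Pi$ is carried by $X\times Pr(X)$.

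Next take for $\Psi$ the distance to the graph $\{(x,P_t(x)):x\in X\}$. This shows that $\Pi$ is carried by the closure of the graph in $\hat X\times Pr(\hat X)$. The intersection of that closure with $X\times Pr(X)$ is $G_t$, so $\Pi(G_t)=1$. On $G_t$ we have $\rho(\psi)\le P_t\psi(x)+\Delta_t(x)$. Hence, for every bounded Borel $f\ge0$,
\[
\E[f(Y_0)\psi(Y_t)]\le\int_Xf\,(P_t\psi+\Delta_t)\dr\m,
\]
which is \eqref{eq:conditional}.

\medskip\noindent{\bf Step 3: The ergodic theorem.}
Fix a Borel function $0\le\psi\le1$ and $a\in(0,1)$. The sequence $(\psi(Y_{a+n}))_{n\ge0}$ is stationary. By Birkhoff's theorem, $\xi_N=\frac1N\sum_{n=0}^{N-1}\psi(Y_{a+n})$ converges almost surely to a random variable $\xi$ with $\E\xi=\m(\psi)$. By dominated convergence for conditional expectations, $\E[\xi_N\mid Y_0]\to\E[\xi\mid Y_0]$ almost surely. We apply \eqref{eq:conditional} at the times $a+n$, take the lower limit, and then take expectations. The result is
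\[
\m(\psi)\le\int_X\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\big(P_{a+n}\psi+\Delta_{a+n}\big)\dr\m.
\]
The process $Y$ no longer appears, and we may integrate over $a\in(0,1)$. Fubini's theorem and Fatou's lemma in the variable $a$ give
\[
\m(\psi)\le\int_X\liminf_{N\to\infty}\Big(Q_N\psi+\frac1N\int_0^N\Delta_t\dr t\Big)\dr\m.
\]
Since $\liminf(u_N+v_N)\le\limsup u_N+\liminf v_N$ for bounded sequences, we conclude that
\begin{equation}\label{eq:key}
\m(\psi)-\beta\le p(\psi)\quad\text{for all Borel }0\le\psi\le1,\qquad\text{where }\ p(g):=\int_X\limsup_{N\to\infty}Q_Ng\dr\m.
\end{equation}

\medskip\noindent{\bf Step 4: An invariant functional.}
The functional $p$ is sublinear on $B_b(X)$ and $p(g)\le\sup g$. By \eqref{eq:folner}, $p(\pm(P_sg-g))=0$. As in the Mazur--Orlicz form of the Hahn--Banach theorem, put
\[
q(g)=\inf\big\{p(g+r\psi)-r(\m(\psi)-\beta):\ r\ge0,\ \psi\text{ Borel},\ 0\le\psi\le1\big\}.
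\]
From $p(g+r\psi)\ge rp(\psi)-p(-g)$ and \eqref{eq:key} we get $-p(-g)\le q(g)\le p(g)$. The functional $q$ is sublinear, because the admissible $\psi$ form a convex set. Choose a linear functional $\Lambda\le q$ on $B_b(X)$. The inequality $\Lambda\le p$ shows that $\Lambda$ is positive, that $\Lambda(1)=1$, and that $\Lambda(P_sg)=\Lambda(g)$ for all $s$ and $g$. Taking $g=-\psi$ and $r=1$ in the definition of $q$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda(\psi)\ge\m(\psi)-\beta\quad\text{for all Borel }0\le\psi\le1.
\end{equation}

\medskip\noindent{\bf Step 5: The countably additive part.}
We finish with a classical device, the decomposition of Yosida and Hewitt \cite{YH52}. For a Borel set $E$ let
\[
\lambda(E)=\inf\Big\{\sum_i\Lambda(\one_{E_i}):\ (E_i)\text{ is a countable Borel partition of }E\Big\}.
\]
This is a measure. Indeed, let $(F_j)$ partition $E$. Joining partitions of the $F_j$ gives $\lambda(E)\le\sum_j\lambda(F_j)$, and the inequality $\Lambda(\one_{E_i})\ge\sum_j\Lambda(\one_{E_i\cap F_j})$ gives the converse. By its definition, $\lambda$ is the largest measure satisfying $\lambda(E)\le\Lambda(\one_E)$ for all $E$. Approximation by simple functions yields $\lambda(g)\le\Lambda(g)$ for all nonnegative $g\in B_b(X)$. Therefore
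\[
\lambda P_s(E)=\lambda(P_s\one_E)\le\Lambda(P_s\one_E)=\Lambda(\one_E),
\]
and maximality implies $\lambda P_s\le\lambda$. The two measures have the same finite mass, so $\lambda P_s=\lambda$.

For any countable partition $(E_i)$ of $E$, \eqref{eq:Lambda} gives
\[
\sum_i\Lambda(\one_{E_i})=\lim_{n\to\infty}\Lambda(\one_{E_1\cup\dots\cup E_n})\ge\m(E)-\beta.
\]
Thus $\lambda(E)\ge\m(E)-\beta$, and in particular $0<1-\beta\le\lambda(X)\le1$. The invariant probability measure $\n=\lambda/\lambda(X)$ dominates $\lambda$. Hence $\m(E)-\n(E)\le\beta$ for every Borel set $E$, as required.\qed

\subsection*{Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:attractor}}

Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:tight} applied to $\delta_x$. Assume (a). The lemma provides the time average $\m$ and the statement on its support. Theorem~\ref{thm:jump} with $\beta=0$ shows that $\m$ is invariant.

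In the corollary every point is mean compact. By Lemma~\ref{lem:tight} all time averages exist and are carried by $\A$. By \eqref{eq:density} we have $\beta=0$ in case (i) and $\beta<1$ in case (ii), and Theorem~\ref{thm:jump} applies.\qed

\subsection*{Proof of Proposition~\ref{prop:sharp}}

Let $\phi_t$ be a continuous flow on a compact metric space $\Omega$ which preserves $\pi\in Pr(\Omega)$, and let $h:\Omega\to[0,1]$ be continuous. Consider the compact subset $X=\A\cup\Gamma$ of $\Omega\times[0,2]\times[0,1]$, where
\[
\A=\Omega\times[0,2]\times\{0\},\qquad\Gamma=\{(\omega,h(\omega),r):\omega\in\Omega,\ 0<r\le1\}.
\]
Define
\[
S(t)(\omega,y,0)=\big(\phi_t\omega,\,(2-(2-y)e^t)^+,\,0\big),\qquad
S(t)(\omega,h(\omega),r)=\big(\phi_t\omega,\,h(\phi_t\omega),\,re^{-t}\big)\quad(r>0).
\]
This is a Borel semigroup which is jointly continuous on each of the invariant sets $\A$ and $\Gamma$. We have $S(t)\A=\A$, and $S(t)X$ lies within distance $e^{-t}$ of $\A$. So $\A$ is a global attractor.

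Every $S(t)$ is continuous at each point not of the form $(\omega,h(\omega),0)$, since such a point is interior to $\Gamma$ or to $\A$. If $x=(\omega,h(\omega),0)$ and $t\ge\log2$, then $S(t)x=(\phi_t\omega,0,0)$. Hence, for these $t$,
\begin{equation}\label{eq:goodtimes}
S(t)\text{ is continuous at }(\omega,h(\omega),0)\quad\Longleftrightarrow\quad h(\phi_t\omega)=0.
\end{equation}

Let $\m_0$ and $\m$ be the images of $\pi$ under $\omega\mapsto(\omega,h(\omega),1)$ and $\omega\mapsto(\omega,h(\omega),0)$. Then $\m_0P_t\to\m$, so $\m$ is the time average of $\m_0$. An invariant measure $\n\in Pr(X)$ is carried by $\A$, because $r\to0$ along all orbits. It gives no mass to $\{0<y<2\}$, because in $\A$ every orbit eventually leaves this set for good. Consequently
\begin{equation}\label{eq:lower}
\|\m-\n\|_{\TV}\ge\m(\{0<y<2\})=\pi(\{h>0\}).
\end{equation}

For (i), take the rotation of $\R/\mathbb Z$ with Lebesgue measure, and let $\{h>0\}$ be an arc of length $\beta$. The times in \eqref{eq:goodtimes} have density $1-\beta$. The distance from $\m$ to the invariant measures is at least $\beta$ by \eqref{eq:lower}, and at most $\beta$ by Theorem~\ref{thm:jump}.

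For (ii), take the Stepanoff flow $\dot\omega=g(\omega)(1,\sqrt2)$ on $\R^2/\mathbb Z^2$, where $g$ is the distance to $0$. The function $1/g$ is integrable, and the probability measure $\pi$ proportional to ${\rm d}\omega/g$ is invariant. A forward orbit staying away from the fixed point $0$ would cover a half-line of irrational slope, which is dense. So every forward orbit comes arbitrarily close to $0$, and therefore spends arbitrarily long intervals of time in each neighborhood of $0$. It remains to choose $h\not\equiv0$ vanishing near $0$, and to use \eqref{eq:goodtimes} and \eqref{eq:lower}.\qed

\subsection*{Proof of Theorem~\ref{thm:ordinary}}

The time average $\m$ exists by Lemma~\ref{lem:tight}. Almost sure Ces\`aro convergence of random measures along \emph{some} subsequence is a known consequence of Koml\'os' theorem; see e.g.\ \cite{CLP19}. Here the limit has to reproduce a prescribed generalized limit. We therefore use Mazur's convexity argument, followed by a random choice of the times.

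\medskip\noindent{\bf Step 1: Convex combinations.}
Choose functions $\varphi_j\in C_b(X)$, $j\ge1$, which separate probability measures and satisfy $|\varphi_j|\le1$. Give $X\times\mathbb N$ the measure $\m_0\otimes\sum_j2^{-j}\delta_j$. The functions $f_T(x,j)=Q_T\varphi_j(x)$ lie in the unit ball of $L^2(X\times\mathbb N)$. Hence there is $f\in L^2(X\times\mathbb N)$ with $\langle f,g\rangle=\LIM\langle f_T,g\rangle$ for all $g\in L^2(X\times\mathbb N)$. Taking $g=\one_{X\times\{j\}}$ gives
\begin{equation}\label{eq:mean}
\int_Xf(x,j)\dr\m_0(x)=\m(\varphi_j).
\end{equation}
For all $R$ and $g$ we have $\langle f,g\rangle\le\sup_{T\ge R}\langle f_T,g\rangle$. So $f$ belongs to the closed convex hull of $\{f_T:T\ge R\}$. We can thus choose finitely supported probability measures $\pi_n$ on $[n,\infty)$, each supported to the right of the preceding one, such that $g_n=\int f_T\dr\pi_n(T)$ satisfies $\|g_n-f\|_{L^2}\le2^{-n}$. Then $g_n\to f$ almost everywhere.

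\medskip\noindent{\bf Step 2: Choice of the times.}
Let $T_n$ be independent random variables with laws $\pi_n$. For each $(x,j)$, the variables $f_{T_n}(x,j)-g_n(x,j)$ are independent, centered and bounded by $2$. Their Ces\`aro means tend to zero almost surely by the strong law of large numbers. By Fubini's theorem there is one realization of $(T_n)$ such that, for $\m_0$-almost every $x$,
\[
\frac1N\sum_{n=1}^NQ_{T_n}\varphi_j(x)\longrightarrow f(x,j)\quad\text{for all }j.
\]
If such an $x$ is also mean compact, the sequence $\frac1N\sum_{n\le N}\delta_xQ_{T_n}$ is tight by Lemma~\ref{lem:tight}. All its limit points agree on the $\varphi_j$, so it converges to a measure $\m_x$ with $\m_x(\varphi_j)=f(x,j)$. The map $x\mapsto\m_x$ is measurable as a pointwise limit, and \eqref{eq:mean} yields \eqref{eq:ordinary}.

\medskip\noindent{\bf Step 3: The characterization of (c).}
If (c) holds, every $x$ is mean compact by Lemma~\ref{lem:tight}. A limit of $\delta_xQ_T$ along a sequence of times tending to infinity is the time average of $\delta_x$ for a generalized limit along that sequence. It is therefore invariant.

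Conversely, assume these two properties for every $x$. By Lemma~\ref{lem:tight}, every time average of a Dirac measure is a mixture of invariant measures, hence invariant. Now $\m_x$ is the time average of $\delta_x$ for the generalized limit which sends $g$ to an ultrafilter limit of $\frac1N\sum_{n\le N}g(T_n)$. So $\m_x$ is invariant, and by \eqref{eq:ordinary} so is $\m$.\qed

\subsection*{Proof of Proposition~\ref{prop:unbounded}}

If $K=\overline{\mathcal O}$ is compact, Lemma~\ref{lem:tight} and Theorem~\ref{thm:jump} give an invariant time average $\m$ carried by $K$. All the measures $\m_0Q_T$ are carried by $K$ as well. Each $\varphi\in C(X)$ agrees on $K$ with a bounded truncation of itself, and \eqref{eq:main} follows.

Otherwise there are $r>0$ and points $y_k=S(t_k)x_k$, with $x_k\in\supp\m_0$, at mutual distances at least $3r$. Let $\psi_k=(r-d(\cdot,y_k))^+$. For $t$ near $t_k$ we have $\psi_k(S(t)x_k)>0$, and hence $\m_0P_t(\psi_k)>0$ by the continuity of $S(t)$. We may therefore choose $c_k>0$ with $c_k\,\m_0Q_{t_k+k}(\psi_k)\ge k$. The locally finite sum $\varphi=\sum_kc_k\psi_k$ has the required property.\qed

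\section{Application to an evolution equation with memory}\label{sec:memory}

We now consider the Jeffreys model, that is, the two-dimensional Navier--Stokes equations with an additional hereditary viscosity. It was studied as a dynamical system in the history space of Dafermos \cite{Daf70} by Gatti, Giorgi and Pata \cite{GGP05}. In \cite[Theorem 4.1]{CGH12} a global attractor, and with it \eqref{eq:main}, was obtained for square integrable forces and for kernels such that
\begin{equation}\label{eq:expdecay}
\mu(s+t)\le Ce^{-\gamma t}\mu(s)\quad\text{for all }t\ge0\text{ and a.e. }s>0,
\end{equation}
with constants $C,\gamma>0$. In linear viscoelasticity this condition is known to be necessary for exponential stability \cite{CP06}. It excludes all power laws, and we do not impose it.

\subsection{The governing equations and the extended phase space}

Let $\mathcal D\subset\R^2$ be a bounded smooth domain. Let $H$ and $V$ be the usual spaces of divergence free fields for the no-slip condition, with norms $|u|=\|u\|_{L^2}$ and $\|u\|=\|\nabla u\|_{L^2}$. We write $((\cdot,\cdot))$ for the inner product of $V$, $A:V\to V'$ for the Stokes operator, and $B$ for the inertial term. We recall from \cite{Tem01} that $\lambda_1|u|^2\le\|u\|^2$ with $\lambda_1>0$, and that
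\begin{equation}\label{eq:B}
\langle B(u,v),v\rangle=0,\qquad|\langle B(u,v),w\rangle|\le C|u|^{1/2}\|u\|^{1/2}\|v\|\,|w|^{1/2}\|w\|^{1/2}.
\end{equation}
In particular $\|B(u,u)\|_{V'}\le C|u|\|u\|$.

The kernel $\mu:(0,\infty)\to[0,\infty)$ is assumed only to be nonincreasing, with $0<\mu_0<\infty$, where
\[
\mu_j=\int_0^\infty s^j\mu(s)\dr s.
\]
The history space is $\mathcal M=L^2(\R^+,\mu(s){\rm d}s;V)$, with inner product $[\cdot,\cdot]$ and norm $[\cdot]$. The phase space is the separable Hilbert space $\mathcal H=H\times\mathcal M$. The right translations $(R(t)\eta)(s)=\eta(s-t)\one_{\{s>t\}}$ form a strongly continuous contraction semigroup on $\mathcal M$. By dominated convergence,
\begin{equation}\label{eq:R}
[R(t)\eta]^2=\int_0^\infty\mu(s+t)\|\eta(s)\|^2\dr s\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
For $\nu>0$, $F\in V'$ and $(u_0,\eta_0)\in\mathcal H$, the model reads
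\begin{equation}\label{eq:jeff}
\begin{split}
&\partial_tu+\nu Au+\int_0^\infty\mu(s)A\eta^t(s)\dr s+B(u,u)=F,\qquad u(0)=u_0,\\
&\eta^t(s)=(R(t)\eta_0)(s)+\int_{(t-s)^+}^tu(r)\dr r.
\end{split}
\end{equation}
The second line is Duhamel's formula $\eta^t=R(t)\eta_0+\int_0^tR(t-r)u(r)\dr r$ for the equation $\partial_t\eta=-\partial_s\eta+u$, where $u(r)$ is regarded as a constant function of $s$.

Condition \eqref{eq:expdecay} plays no role in well-posedness. Indeed, the squared $V'$ norm of the memory term is at most $2\mu_0[\eta_0]^2+2\mu_0^2\,t\int_0^t\|u\|^2$. Gronwall's lemma therefore bounds $|u(t)|^2+\nu\int_0^t\|u\|^2$ on finite intervals. The usual Galerkin argument \cite{Tem01} then gives a solution with $u\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, $\partial_tu\in L^2_{loc}([0,\infty);V')$ and $\eta\in C([0,\infty);\mathcal M)$.

As for any contraction semigroup on a Hilbert space, Duhamel's formula implies $[\eta^b]^2\le[\eta^a]^2+2\int_a^b[\eta^t,u(t)]\dr t$ for $a\le b$. We add this to the energy identity for $u$. The memory terms cancel, and $\En(t)=|u(t)|^2+[\eta^t]^2$ satisfies
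\begin{equation}\label{eq:energy}
\En(b)+2\nu\int_a^b\|u\|^2\dr t\le\En(a)+2\int_a^b\langle F,u\rangle\dr t.
\end{equation}
Let $(v,\zeta)$ be a second solution, $w=u-v$ and $e(t)=|w(t)|^2+[\eta^t-\zeta^t]^2$. The same computation, with \eqref{eq:B} and Young's inequality, gives
\begin{equation}\label{eq:difference}
e(b)+\nu\int_a^b\|w\|^2\dr t\le e(a)+C\int_a^b\|v\|^2|w|^2\dr t.
\end{equation}
Uniqueness and continuous dependence follow. Thus \eqref{eq:jeff} defines a continuous semigroup $\{S(t)\}_{t\ge0}$ on $\mathcal H$.

\subsection{Invariant measures and the second moment of the kernel}

\begin{Thm}\label{thm:jeff}
Let $F\in V'$, $F\ne0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mu_2<\infty$.
\item[(b)] Every orbit is precompact in $\mathcal H$.
\item[(c)] For every generalized limit and every $\m_0\in Pr(\mathcal H)$ there is an invariant $\m\in Pr(\mathcal H)$ satisfying \eqref{eq:main} for all $\varphi\in C_b(\mathcal H)$, and for all $\varphi\in C(\mathcal H)$ if $\m_0$ is a Dirac measure.
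\item[(d)] There is an invariant probability measure on $\mathcal H$.
\end{itemize}
If \eqref{eq:expdecay} fails, the semigroup has no global attractor.
\end{Thm}

For instance, let $\mu(s)=(1+s)^{-\alpha}$ with $\alpha>1$. There is never a global attractor, and (c) holds exactly when $\alpha>3$.

\begin{proof}
Theorem~\ref{thm:criterion} and Proposition~\ref{prop:unbounded} show that (b) implies (c), and clearly (c) implies (d). We prove that (a) implies (b) in Steps 1 and 2, that (d) implies (a) in Step 3, and the last assertion in Step 4.

\medskip\noindent{\bf Step 1: Orbits are bounded.}
Assume (a), so that also $\mu_1<\infty$. Fix an orbit and let $c=\|F\|_{V'}/\nu$. From \eqref{eq:energy},
\begin{equation}\label{eq:energy2}
\En(b)+\nu\int_a^b\|u\|^2\dr t\le\En(a)+\nu c^2(b-a).
\end{equation}
Suppose that $t>0$ and $\En(t)=\max_{[0,t]}\En$. Then \eqref{eq:energy2} gives $\int_{t-s}^t\|u\|^2\le c^2s$ for $0\le s\le t$. Dividing by $s$ and letting $s\to0$, we find $\lambda_1|u(t)|^2\le c^2$. The Cauchy--Schwarz inequality gives $\|\int_{(t-s)^+}^tu\|\le cs$ for all $s>0$, whence $[\eta^t]\le[\eta_0]+c\sqrt{\mu_2}$. The maximum of $\En$ over any interval $[0,T]$ is attained at $0$ or at such a time $t$. So $\En$ is bounded. Returning to \eqref{eq:energy2} we obtain, with a constant depending on the orbit,
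\begin{equation}\label{eq:bounds}
\sup_{t\ge0}\En(t)\le C,\qquad\int_a^b\|u\|^2\dr t\le C(1+b-a).
\end{equation}

\medskip\noindent{\bf Step 2: Orbits are precompact.}
Let $t_n\to\infty$. Set $u_n(t)=u(t_n+t)$ and $\eta_n^t=\eta^{t_n+t}$ for $t\ge-t_n$, and $u_n(t)=0$ for $t<-t_n$. On each bounded interval, and for large $n$, \eqref{eq:bounds} and the equation bound $u_n$ in $L^\infty(H)\cap L^2(V)$ and $\partial_tu_n$ in $L^2(V')$. By the Aubin--Lions lemma, a subsequence converges to some $v$ weakly in $L^2_{loc}(\R;V)$ and strongly in $L^2_{loc}(\R;H)$, with $u_n(t)\to v(t)$ in $H$ for almost every $t$. Put $\zeta^t(s)=\int_{t-s}^tv$. For $t\ge-t_n$ we have
\begin{equation}\label{eq:dominate}
\eta_n^t(s)=(R(t_n+t)\eta_0)(s)+\int_{t-s}^tu_n,\qquad
\Big\|\int_{t-s}^tu_n\Big\|^2+\|\zeta^t(s)\|^2\le Cs(1+s).
\end{equation}
The last bound is integrable against $\mu$ by (a). With \eqref{eq:R} and dominated convergence it follows that $\eta_n^t\rightharpoonup\zeta^t$ in $\mathcal M$ for each $t$, with norms bounded uniformly in $t$. We may thus pass to the limit in the equation. We find that $v\in C(\R;H)$ and that $(v,\zeta)$ solves \eqref{eq:jeff} starting from any initial time.

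Let $w_n=u_n-v$ and $e_n(t)=|w_n(t)|^2+[\eta_n^t-\zeta^t]^2$. There is $C_0$ with $e_n(t)\le C_0$ for all $n$ and all $t\ge-t_n$. For fixed $a<0$, dominated convergence gives $\int_a^0\|v\|^2|w_n|^2\to0$. Hence, by \eqref{eq:difference},
\begin{equation}\label{eq:defect}
e_n(0)+\nu\int_a^0\|w_n\|^2\dr t\le e_n(a)+o(1)\quad\text{as }n\to\infty.
\end{equation}
Choose $0>a_1>a_2>\cdots$, tending to $-\infty$, such that $w_n(a_k)\to0$ in $H$ for each $k$. After a diagonal extraction the limits $b_k=\lim_n\int_{a_{k+1}}^{a_k}\|w_n\|^2$ exist. By \eqref{eq:defect}, $\sum_kb_k\le C_0/\nu$. For each $s>0$,
\[
\limsup_{n\to\infty}\Big\|\int_{a_k-s}^{a_k}w_n\Big\|^2\le s\sum_{j\ge k}b_j.
\]
We integrate this against $\mu$, using Fatou's lemma with the bound in \eqref{eq:dominate}. Together with \eqref{eq:R} and \eqref{eq:defect}, this gives
\[
\limsup_{n\to\infty}e_n(0)\le\limsup_{n\to\infty}e_n(a_k)\le\mu_1\sum_{j\ge k}b_j.
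\]
Letting $k\to\infty$, we see that $(u(t_n),\eta^{t_n})\to(v(0),\zeta^0)$ in $\mathcal H$ along the subsequence. Since the orbit is continuous in time, (b) follows.

\medskip\noindent{\bf Step 3: Necessity of the second moment.}
Let $\m$ be an invariant probability measure, and regard the solution as a stationary process on $(\mathcal H,\m)$. Suppose first that $u_0=0$ almost surely. By invariance and continuity, some solution then has $u\equiv0$. For that solution the memory term equals $F$, while it tends to zero in $V'$ by \eqref{eq:R}. This contradicts $F\ne0$.

By Birkhoff's theorem, therefore, $\lim_{s\to\infty}\frac1s\int_0^s\min\{1,|u|^2\}\dr t>0$ with positive probability. Put $\xi(t)=\langle F,u(t)\rangle$. From \eqref{eq:energy} we have $\int_0^s\xi\ge\nu\lambda_1\int_0^s|u|^2-\En(0)/2$. Hence there are $\epsilon,s_0>0$ such that
\[
\m\Big(\int_0^s\xi\ge\epsilon s\Big)\ge2\epsilon\quad\text{for all }s\ge s_0.
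\]
For $t>s_0$ define
\[
I_t=\int_{s_0}^ts^2\mu(s)\dr s,\qquad W_t=\int_{s_0}^ts^2\mu(s)\,\one_{\{\int_{t-s}^t\xi\,\ge\,\epsilon s\}}\dr s.
\]
Then $0\le W_t\le I_t$, and stationarity gives $\int W_t\dr\m\ge2\epsilon I_t$. It follows that $\m(W_t\ge\epsilon I_t)\ge\epsilon$. For $s\le t$ we have $\langle F,\eta^t(s)\rangle=\int_{t-s}^t\xi$, so that $\|F\|_{V'}^2[\eta^t]^2\ge\epsilon^2W_t$. Since $\eta^t$ has the same law as $\eta_0$,
\[
\m\big(\|F\|_{V'}^2[\eta_0]^2\ge\epsilon^3I_t\big)\ge\epsilon\quad\text{for all }t>s_0.
\]
The random variable $[\eta_0]$ is finite. So $I_t$ stays bounded as $t\to\infty$, which is (a).

\medskip\noindent{\bf Step 4: Absence of a global attractor.}
By \eqref{eq:R}, $\|R(t)\|^2$ is the essential supremum of $\mu(s+t)/\mu(s)$ over $\{\mu>0\}$. If $\|R(t)\|<1$ for one $t$, then $\|R(t)\|$ decays exponentially and \eqref{eq:expdecay} holds. So when \eqref{eq:expdecay} fails, $\|R(t)\|=1$ for all $t$.

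Fix $t>0$. Choose a scalar function $\phi$ with $\int\mu(s)\phi(s)^2\dr s=1$ and $\int\mu(s+t)\phi(s)^2\dr s\ge1/2$, and a unit vector $z\in V$. Let $r_k(s)=\operatorname{sign}\sin ks$, $\eta_k=r_k\phi z$ and $\zeta_k=R(t)\eta_k$. Then $[\eta_k]=1$, $1/2\le[\zeta_k]^2\le1$, and $\zeta_k\rightharpoonup0$ in $\mathcal M$. On $\{s>t\}$ the history component of $S(t)(0,\eta_k)$ equals $\zeta_k+U_k$, where $U_k$ is the integral of the velocity over $[0,t]$. By \eqref{eq:energy2}, which does not use (a), $U_k$ is bounded in $V$. The inner product of this history component with $\zeta_k$ is therefore
\[
[\zeta_k]^2+((U_k,z))\int_0^\infty\mu(s+t)\phi(s)r_k(s)\dr s\ge\frac12-o(1)\quad\text{as }k\to\infty.
\]
On the other hand, $[\eta,\zeta_k]\to0$ uniformly for $\eta$ in a compact subset of $\mathcal M$. Thus, for every $t>0$, the image of the closed unit ball of $\mathcal H$ under $S(t)$ has Hausdorff semi-distance at least $1/2$ from every compact set. No compact set attracts this ball.
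\end{proof}

\section*{Appendix: continuous semigroups on arbitrary spaces}

For continuous semigroups, completeness, separability and even metrizability can be dropped. Let $X$ be any topological space. Its Baire $\sigma$-algebra is the one generated by $C_b(X)$; for a metric space it is the Borel $\sigma$-algebra. The following statement applies in particular under the pointwise attraction hypothesis of \cite{RT20}, and it allows arbitrary initial distributions.

\begin{PropA}
For a separately continuous semigroup on $X$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $x\in X$ and every sequence $\varphi_n\downarrow0$ in $C_b(X)$, $\lim_n\limsup_{T\to\infty}Q_T\varphi_n(x)=0$.
\item[(b)] For every generalized limit and every Baire probability measure $\m_0$, there is an invariant Baire probability measure $\m$ satisfying \eqref{eq:main} on $C_b(X)$.
\end{itemize}
They hold if for each $x$ there is a compact set $K_x$ such that $S(t)x$ eventually stays in any given neighborhood of $K_x$.
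\end{PropA}

\begin{proof}
For $\varphi\in C_b(X)$ the function $\varphi(S(t)x)$ is continuous in $t$ and Baire measurable in $x$, hence jointly measurable. Let $L(\varphi)$ denote the right hand side of \eqref{eq:main}. Under (a), Fatou's lemma and dominated convergence give $L(\varphi_n)\to0$ whenever $\varphi_n\downarrow0$. By the Daniell--Stone theorem, $L$ is represented by a Baire probability measure. This measure is invariant by \eqref{eq:folner}, since $\varphi\circ S(t)\in C_b(X)$. The converse is proved as in the last paragraph of the proof of Lemma~\ref{lem:tight}, with $\varphi_n$ in place of $\chi_n$ and $\m_0=\delta_x$. Finally, for $\epsilon>0$ the open sets $\{\varphi_n<\epsilon\}$ increase to $X$. One of them contains $K_x$, and this gives (a).
\end{proof}

\end{document}
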